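\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Lloc}{L^2_{\mathrm{loc}}}
\newcommand{\sess}{\sigma_{ess}}
\newcommand{\smic}{\sigma_{mic}}

\begin{document}

\title[Maxwell's equations without conditions at infinity]{Essential spectrum for Maxwell's equations without conditions at infinity}
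\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the essential spectrum of the anisotropic Maxwell pencil on uniformly Lipschitz domains, for bounded measurable permittivity $\eps$, permeability $\mu$ and conductivity $\sigma$, with no hypothesis on their behaviour at infinity. Apart from the origin, it consists of the frequencies at which $\div((\omega\eps+i\sigma)\nabla\,\cdot\,)$ loses ellipticity at small scales, and those at which some homogenised limit of translates of the system is not invertible. We also extend the formula of Alberti, Brown, Marletta and Wood for asymptotically constant coefficients to all Lipschitz domains and to anisotropic limits. The examples include a smooth isotropic waveguide with an open strip of eigenvalues outside the essential spectrum.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the essential spectrum of the Maxwell system
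\begin{equation}\label{eq:maxwell}
\left\{\begin{array}{ll}
\curl H=-i(\omega\eps+i\sigma)E&\text{in }\Omega,\\
\curl E=i\omega\mu H&\text{in }\Omega,\\
\nu\times E=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
viewed as a pencil in the frequency $\omega\in\C$. Here $\Omega\subseteq\R^3$ is a Lipschitz domain with normal $\nu$, and the permittivity $\eps$, permeability $\mu$ and conductivity $\sigma$ are bounded measurable matrix fields.

Bounded domains were treated by Lassas \cite{Lassas}. For unbounded domains, Alberti, Brown, Marletta and Wood \cite{ABMW} showed that the essential spectrum is made up of that of $\div((\omega\eps+i\sigma)\nabla\,\cdot\,)$ and that of a constant coefficient Maxwell pencil. They assume that the coefficients tend to scalar constants at infinity, and that $\Omega$ has finite-dimensional spaces of harmonic fields and admits suitable vector potentials. B\"ogli, Ferraresso, Marletta and Tretter \cite{BFMT} obtained a decomposition of this type on Lipschitz domains when $\eps$ and $\mu$ have scalar limits and $\sigma$ tends to zero; for coefficients without limits they gave an enclosure. Ferraresso and Marletta allowed different scalar limits of $\eps$ and $\mu$ along finitely many cylindrical ends \cite{FM24}, treated the Drude--Lorentz model \cite{FM23}, and studied how the constant coefficient problem depends on the geometry \cite{FM26}. Flat interfaces between dispersive media are analysed in \cite{DPSW}. As far as we know, all existing formulae for unbounded domains prescribe some structure of the medium at infinity.

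Our main result, Theorem~\ref{thm:main}, needs no such structure and no regularity of the coefficients. It holds on every uniformly Lipschitz domain, whatever its topology. Both terms in the formula of \cite{ABMW} have to change. The constant coefficient pencil is replaced by all limits of translates of \eqref{eq:maxwell}, taken in the sense of homogenisation. Of the essential spectrum of the divergence form pencil, only the part produced at arbitrarily small scales is kept. Examples show that both changes are necessary. For Lipschitz domains with no uniformity we prove a decomposition principle (Proposition~\ref{prop:glazman}). It yields the original formula of \cite{ABMW} with no further assumption on the domain and with anisotropic limits (Theorem~\ref{thm:const}).

The description of essential spectra by limit operators is well established for band-dominated and Schr\"odinger operators \cite{RRS,LastSimon}. In the discrete setting, Chandler-Wilde and Lindner \cite{CWL} expressed it through bounded solutions, and Lindner and Seidel \cite{LS} showed that no uniform bound on the inverses need be assumed. Theorem~\ref{thm:main} has both features. One difficulty here is that translates of a measurable coefficient need not have a strongly convergent subsequence, which leads us to the $H$-convergence of Murat and Tartar \cite{MT,Tartar}; see \cite{EK,Waurick} for its use with Maxwell's equations. A second difficulty is that $\omega\eps+i\sigma$ may be indefinite on part of the imaginary axis, where their compactness theorem does not apply. For periodic sign-changing media, homogenisation results are known under conditions on the contrast \cite{BCRR}. We prove a compactness theorem (Proposition~\ref{prop:H}) which requires neither coercivity nor periodicity, and which covers every frequency outside the small-scale spectrum.

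The spectra which occur can look quite different from those in \cite{ABMW}. A scalar conductivity with only two values can produce an essential spectrum with interior points (Example~\ref{ex:shells}). A smooth isotropic waveguide can have an open strip of eigenvalues outside the essential spectrum (Example~\ref{ex:strip}). For the class of coefficients considered here, the question in the title of \cite{Fer} therefore has a positive answer.

\section{Main result}

By an \emph{$L$-epigraph} we mean the image under a rigid motion of a set $\{x_3>\varphi(x_1,x_2)\}$, where $\varphi\colon\R^2\to\R$ is $L$-Lipschitz. An open set $\Omega\subseteq\R^3$ is \emph{Lipschitz} if for every $y\in\R^3$ there are $r,L>0$ and an $L$-epigraph $G$ with
\begin{equation}\label{eq:chart}
\Omega\cap B(y,r)=G\cap B(y,r).
\end{equation}
It is \emph{uniformly Lipschitz} if $r$ and $L$ can be chosen independently of $y$. This class contains $\R^3$, half-spaces and slabs, as well as Lipschitz domains which are bounded, exterior, cylindrical or periodic.

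Throughout, $\Omega$ is non-empty and $\eps,\mu,\sigma\in L^\infty(\Omega;\R^{3\times3})$ satisfy, for some $\Lambda>0$,
\begin{equation}\label{eq:ell}
\Lambda^{-1}\le\theta\cdot\eps\theta\le\Lambda,\qquad
\Lambda^{-1}\le\theta\cdot\mu\theta\le\Lambda,\qquad
0\le\theta\cdot\sigma\theta\le\Lambda
\end{equation}
almost everywhere, for all unit vectors $\theta\in\R^3$. Symmetry is not assumed. We write
\[
a_\omega=\omega\eps+i\sigma .
\]
The dot product is bilinear, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of $L^2$. Functions on an open set are extended by zero, after any derivatives have been taken. The symbol $\Lloc$ always means $\Lloc(\R^3)$, so that convergence in this space holds up to the boundary.

For an open set $U$, let $\cH(\curl,U)$ be the space of fields in $L^2(U;\C^3)$ with square integrable curl, let $\cH_0(\curl,U)$ be the closure of $C_c^\infty(U;\C^3)$ in it, and put $\cH(U)=\cH_0(\curl,U)\oplus\cH(\curl,U)$. For $a,b\in L^\infty(U;\C^{3\times3})$ define
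\begin{align*}
V[U,a,b]\colon\cH(U)&\longrightarrow L^2(U;\C^3)^2,\\
(E,H)&\longmapsto(\curl H+iaE,\ \curl E-ibH).
\end{align*}
The Maxwell pencil is $V_\omega=V[\Omega,a_\omega,\omega\mu]$. The completion of $C_c^\infty(U)$ in the norm $\|\nabla q\|$ is denoted by $\dot H^1_0(U)$; it is a subspace of $L^6$. Its dual is $\dot H^{-1}(U)$, and $\div(a\nabla\,\cdot\,)$ is regarded as an operator from $\dot H^1_0(U)$ to $\dot H^{-1}(U)$.

\begin{defn}
A \emph{singular sequence} for a bounded operator $T$ between Hilbert spaces is a sequence of unit vectors $u_n\wto0$ with $Tu_n\to0$. For a pencil $T_\omega$, the set of $\omega$ for which $T_\omega$ is not Fredholm is denoted by $\sess(T_\omega)$, and the set for which $T_\omega$ has a singular sequence by $\sigma_{e,2}(T_\omega)$.
\end{defn}

\begin{remark}\label{rem:transpose}
As a closed operator in $L^2$, $V=V[U,a,b]$ has as its adjoint the complex conjugate of the \emph{transpose} $V^T=V[U,a^T,b^T]$. Hence $V$ is Fredholm if and only if neither $V$ nor $V^T$ has a singular sequence \cite[Ch.~I]{EE}. The same is true of $\div(a\nabla\,\cdot\,)$ and $\div(a^T\nabla\,\cdot\,)$. In particular $\sess=\sigma_{e,2}$ for symmetric coefficients. Since the norm of $\cH(U)$ is equivalent to $\|u\|+\|Vu\|$, singular sequences for $V$ may be normalised in $L^2$.
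\end{remark}

We now define the two objects which appear in the theorem.

\begin{defn}
A coefficient $a\in L^\infty(\Omega;\C^{3\times3})$ is \emph{elliptic at small scales} if there are $\delta,C>0$ such that
\begin{equation}\label{eq:small}
\|\nabla q\|\le C\|\div(a\nabla q)\|_{\dot H^{-1}(\Omega)}
\end{equation}
for all $q\in H^1_0(\Omega)$ with $\diam\supp q\le\delta$. The \emph{microscopic spectrum} $\smic$ is the set of $\omega$ for which $a_\omega$ or $a_\omega^T$ is not elliptic at small scales.
\end{defn}

\begin{remark}\label{rem:mic}
The set $\smic$ is closed and is contained in $\sess(\div(a_\omega\nabla\,\cdot\,))$. If $\eps$ and $\sigma$ are symmetric then $\smic\subseteq-i[0,\Lambda^2]$, since for other $\omega$ a multiple of $a_\omega$ is coercive. If they are also uniformly continuous, then $\smic$ is the closure of
\[
\Bigl\{-i\,\frac{\theta\cdot\sigma(x)\theta}{\theta\cdot\eps(x)\theta}\ :\ x\in\Omega,\ \theta\in\R^3,\ |\theta|=1\Bigr\}.
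\]
Indeed, outside this closure one of $\pm a_\omega$, $\pm ia_\omega$ is coercive on each set of small diameter, with a uniform constant. If instead $\theta\cdot a_\omega(x_0)\theta=0$, then \eqref{eq:small} is violated by $\varphi e^{it\theta\cdot x}$ with $\varphi$ concentrated near $x_0$ and $t$ large, as in \cite[\S4]{ABMW}.
\end{remark}

Given points $x_n\in\R^3$, put $\Omega_n=\Omega-x_n$, and write $a_n=a(\cdot+x_n)$ for any coefficient $a$. We say that $\Omega_n\to\Omega_\infty$ if $\Omega_\infty$ is a Lipschitz open set, each compact subset of $\Omega_\infty$ lies in $\Omega_n$ for large $n$, and each compact subset of $\R^3\setminus\overline{\Omega}_\infty$ is disjoint from $\Omega_n$ for large $n$.

\begin{defn}\label{def:H}
Let $\Omega_n\to\Omega_\infty$ and $a_\infty\in L^\infty(\Omega_\infty;\C^{3\times3})$. We say that $a_n$ \emph{$H$-converges} to $a_\infty$ if, for each ball $B\Subset\Omega_\infty$ and each $\xi\in\C^3$, there are \emph{correctors} $w_n\in H^1(B)$ such that
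\begin{gather*}
w_n\wto\xi\cdot x\ \text{ in }H^1(B),\qquad a_n\nabla w_n\wto a_\infty\xi\ \text{ in }L^2(B),\\
(\div(a_n\nabla w_n))_n\text{ is relatively compact in }H^{-1}(B),
\end{gather*}
and the same holds for $a_n^T$ and $a_\infty^T$.

The set $\Lim(\omega)$ of \emph{limit operators} consists of all $V[\Omega_\infty,a_\infty,\omega\mu_\infty]$ such that, for some sequence with $|x_n|\to\infty$, we have $\Omega_n\to\Omega_\infty\ne\emptyset$, and the translates of $a_\omega$ and $\mu$ $H$-converge to $a_\infty$ and $\mu_\infty$.
\end{defn}

For coercive coefficients this is the usual description of $H$-convergence by correctors \cite{MT,Tartar}. The $H$-limit is unique, by the div-curl lemma recalled in Section~\ref{sec:tools}. If $a_n\to a_\infty$ locally in $L^1$, then $a_\infty$ is the $H$-limit, with $w_n=\xi\cdot x$. In general $a_\infty$ is not an affine function of $\omega$.

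A \emph{bounded solution} for $V=V[U,a,b]$ is a distributional solution of $Vu=0$ in $U$ such that $\chi u\in\cH(U)$ for all $\chi\in C_c^\infty(\R^3)$ and $\sup_y\|u\|_{L^2(B(y,1))}<\infty$.

\begin{thm}\label{thm:main}
Let $\Omega\subseteq\R^3$ be uniformly Lipschitz and let $\eps,\mu,\sigma\in L^\infty(\Omega;\R^{3\times3})$ satisfy \eqref{eq:ell}. Then
\[
\sess(V_\omega)=\{0\}\cup\smic\cup\{\omega\in\C:\text{some }V\in\Lim(\omega)\text{ is not invertible}\}.
\]
Moreover, a point $\omega\notin\{0\}\cup\smic$ lies in $\sess(V_\omega)$ if and only if some $V\in\Lim(\omega)$, or its transpose, has a non-zero bounded solution.
\end{thm}

Two comments on this statement are in order.
\begin{itemize}
\item No closure is taken. For instance, if $\sigma=0$ then $\smic=\{0\}$, and $\sess(V_\omega)\setminus\{0\}$ is the union of the non-zero spectra of the Maxwell pencils whose coefficients are $H$-limits at infinity of $\eps$ and $\mu$.
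\item The proof uses only the boundedness of $a_\omega$. It therefore applies unchanged to complex, frequency dependent or sign-changing permittivities.
\end{itemize}
As with the divergence form term in \cite{ABMW}, we do not have a pointwise formula for $\smic$ when the coefficients are merely measurable.

When the coefficients have limits, the boundary need not be uniformly Lipschitz. The next result contains the main theorem of \cite{ABMW}.

\begin{thm}\label{thm:const}
Let $\Omega\subseteq\R^3$ be any Lipschitz open set and assume \eqref{eq:ell}. If $\Omega$ is unbounded, suppose that $\eps,\mu,\sigma$ tend to constant matrices $\eps_0,\mu_0,\sigma_0$ as $|x|\to\infty$. If $\Omega$ is bounded, put $\eps_0=\mu_0=I$ and $\sigma_0=0$. Let $V^0_\omega$ be the Maxwell pencil on $\Omega$ with coefficients $\eps_0,\mu_0,\sigma_0$. Then
\[
\sess(V_\omega)=\sess\bigl(\div((\omega\eps+i\sigma)\nabla\,\cdot\,)\bigr)\cup\sess(V^0_\omega),
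\]
and the same identity holds for $\sigma_{e,2}$.
\end{thm}

In the following examples all coefficients are scalar. The first two are verified in Appendix~\ref{app}.

\begin{example}\label{ex:shells}
Let $\Omega=\R^3$ and $\eps=\mu=1$. Let $\sigma=2$ where $\sin(|x|^2)>0$, and $\sigma=0$ elsewhere. Then
\[
\sess(V_\omega)=-i[0,2]\ \cup\ \{\omega\in\C:0\le(2\im\omega+1)\,|\omega+i|^2\le1\},
\]
a set with interior points. Translates of $\sigma$ to infinity converge weakly to $1$, but the constant conductivity $1$ gives only $-i[0,1]\cup(\R-\frac i2)$. Thus $H$-limits cannot be replaced by weak limits in Theorem~\ref{thm:main}.
\end{example}

\begin{example}\label{ex:layers}
Let $\Omega=\R\times(0,\pi)^2$, $\eps=1$ and $\mu=t>0$. Define $\ell>0$ by $\tanh(\sqrt2\,\ell)=\frac12$. Let $\sigma=3$ on the layers $|x_1-2^k|<\ell$, $k\ge1$, and $\sigma=0$ elsewhere. For all $t$ outside a discrete subset of $(0,\infty)$,
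\[
-i\in\sess(\div(a_\omega\nabla\,\cdot\,))\qquad\text{but}\qquad-i\notin\sess(V_\omega).
\]
Thus $\smic$ cannot be replaced by $\sess(\div(a_\omega\nabla\,\cdot\,))$ in Theorem~\ref{thm:main}.
\end{example}

\begin{example}\label{ex:strip}
Let $\Omega=\R\times(0,\pi)^2$. Choose a smooth non-decreasing function $h(x_1)$, equal to $1$ for $x_1\le0$ and to $2$ for $x_1\ge1$. Let $m(x_1)$ be the positive root of $h^2m^2-h'm-1=0$, and put
\[
\eps=\mu=m,\qquad\sigma=2mh.
\]
By Remark~\ref{rem:mic}, $\smic=-i[2,4]$. The limit operators have the constant coefficients $\eps=\mu=1/h$ and $\sigma=2$, with $h=1$ or $h=2$. By the computation for rectangular cylinders in \cite[\S2]{ABMW}, such an operator fails to be Fredholm exactly when
\[
\omega\mu(\omega\eps+i\sigma)=(\omega/h+i)^2+1\in\{0\}\cup[1,\infty).
\]
Otherwise it is invertible, since a finite-dimensional subspace of $L^2$ invariant under translations in $x_1$ is trivial. Theorem~\ref{thm:main} gives
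\[
\sess(V_\omega)=\{0\}\cup-i[2,4]\cup(\R-i)\cup(\R-2i).
\]
Now let $-2<\im\omega<-1$. The function $g(x_1)=\exp\int_0^{x_1}m(i\omega-h)$ decays exponentially in both directions. Put
\[
E=g\,(0,0,\sin x_2),\qquad H=\frac{g}{i\omega}\Bigl(\frac{\cos x_2}{m},\ (h-i\omega)\sin x_2,\ 0\Bigr).
\]
Then $\nu\times E=0$ on $\partial\Omega$, $\curl E=i\omega\mu H$, and
\[
\curl H=\frac{1}{i\omega}\Bigl(h'-m(h-i\omega)^2+\frac1m\Bigr)E=(2mh-i\omega m)E=-ia_\omega E.
\]
Hence every point of the strip $-2<\im\omega<-1$ is an eigenvalue, and none lies in the essential spectrum.
\end{example}

\begin{remark}
The hypothesis on the boundary cannot be omitted from either theorem.

(a) There are perforated Lipschitz horns of finite volume in which $\curl\curl$ has essential spectrum $[0,\infty)$ \cite[Theorem~1.3]{FM26}. With $\eps=\mu=1$ and $\sigma=0$ we then have $\sess(V_\omega)=\R$, while $\smic=\{0\}$ and $\Lim(\omega)$ is empty. So Theorem~\ref{thm:main} fails for general Lipschitz domains.

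(b) Let $\Omega=(0,\pi)\times\Omega'$, where $\Omega'$ is a disc from which we remove a sequence of disjoint closed discs converging to a point, together with that point. The holes give infinitely many independent fields $e\in\cH_0(\curl,\Omega')$ with zero curl and divergence. Each $E=\sin x_1\,(0,e)$ satisfies $\curl\curl E=E$, so $1\in\sess(V^0_\omega)$. For $\eps=\mu=\sigma=1$, however, $V_1$ is invertible because $\curl\curl-(1+i)$ is. So Theorem~\ref{thm:const} fails for general open sets.
\end{remark}

\section{Local decompositions and $H$-convergence}\label{sec:tools}

We shall use three standard facts.
\begin{enumerate}
\item[(F1)] If $U$ is Lipschitz, an element of $H^1(\R^3)$ or $\cH(\curl,\R^3)$ vanishing almost everywhere outside $U$ belongs to $H^1_0(U)$ or $\cH_0(\curl,U)$, respectively. To see this, localise, translate inwards and mollify.
\item[(F2)] If $f_n\wto0$ in $L^2(\R^3)$ and the supports lie in a fixed ball, then $f_n\to0$ in $\dot H^{-1}(\R^3)$, by Rellich's theorem. Also $\|f\|_{\dot H^{-1}(U)}\le\|f\|_{\dot H^{-1}(\R^3)}$ for every open $U$.
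\item[(F3)] The div-curl lemma \cite{MT,Tartar}: suppose that $F_n\wto F$ and $G_n\wto G$ in $L^2(B;\C^3)$, and that $(\div F_n)$ and $(\curl G_n)$ are relatively compact in $H^{-1}(B)$. Then $F_n\cdot G_n\to F\cdot G$ in $\mathcal D'(B)$.
\end{enumerate}
Note also that if $\Omega_n\to\Omega_\infty$, then any weak limit in $\Lloc$ of functions vanishing outside $\Omega_n$ vanishes almost everywhere outside $\Omega_\infty$, since $\partial\Omega_\infty$ is a null set.

\begin{lem}\label{lem:domains}
If $\Omega$ is uniformly Lipschitz, every sequence $(x_n)$ has a subsequence along which $\Omega_n\to\Omega_\infty$ for some, possibly empty, $\Omega_\infty$.
\end{lem}

\begin{proof}
For $y\in\mathbb Q^3$ write $\Omega_n\cap B(y,r)=G_{n,y}\cap B(y,r)$ with $L$-epigraphs $G_{n,y}$. Using a half-space where necessary, we may assume that $\partial G_{n,y}$ meets $\overline{B(y,r)}$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence the rotations and graphs defining $G_{n,y}$ converge locally uniformly, for every $y$, to those of an $L$-epigraph $G_y$. Let $\Omega_\infty$ be the set of points having a neighbourhood contained in $\Omega_n$ for all large $n$. Then $\Omega_\infty\cap B(y,r)=G_y\cap B(y,r)$ for every $y\in\mathbb Q^3$, and the claim follows.
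\end{proof}

In place of global Helmholtz decompositions we use a local decomposition which goes back to Birman and Solomyak \cite{BS}. The proof is included because the dependence of the constant matters.

\begin{lem}\label{lem:dec}
Suppose that \eqref{eq:chart} holds with an $L$-epigraph $G$, and that $e\in\cH_0(\curl,\Omega)$ vanishes outside $B(y,r/2)$. Then $e=\nabla p+\Phi$, where $p\in H^1_0(\Omega)$ and $\Phi\in H^1(\R^3;\C^3)$ vanish outside $B(y,3r/4)$ and
\[
\|p\|_{H^1}+\|\Phi\|_{H^1}\le C(r,L)\,\|e\|_{\cH(\curl,\Omega)}.
\]
\end{lem}

\begin{proof}
By the Fourier transform, $e=\nabla p_0+\Phi_0$ in $\R^3$, where $p_0\in\dot H^1_0(\R^3)$ and $\Phi_0\in H^1(\R^3;\C^3)$ have norms controlled by that of $e$. Choose $\zeta\in C_c^\infty(B(y,3r/4))$ equal to $1$ on $B(y,r/2)$. In $G'=\R^3\setminus\overline G$ we have $\nabla p_0=-\Phi_0$, so $\zeta p_0\in H^2(G')$. Stein's extension operator $H^2(G')\to H^2(\R^3)$ has norm bounded in terms of $L$ \cite[Ch.~VI, \S3]{Stein}. Let $p_1$ be the extension of $\zeta p_0|_{G'}$, and put $p=\zeta(\zeta p_0-p_1)$. This function vanishes on $G'$, so $p\in H^1_0(\Omega)$ by (F1). Since $e=\zeta^2e$,
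\[
\Phi:=e-\nabla p=\zeta^2\Phi_0-p_0\nabla(\zeta^2)+\nabla(\zeta p_1),
\]
which lies in $H^1(\R^3;\C^3)$ and satisfies the stated bound.
\end{proof}

We turn to $H$-convergence. Without coercivity an effective coefficient could be infinite: gradients might tend weakly to zero while their fluxes do not. Ellipticity at small scales excludes this.

\begin{lem}\label{lem:flux}
Let $a$ be elliptic at small scales, and let $B$ be a ball contained in $\Omega_n$ for all large $n$. Suppose that $w_n\wto w$ in $H^1(B)$, that $a_n\nabla w_n\wto j$ in $L^2(B)$, and that $(\div(a_n\nabla w_n))$ is relatively compact in $H^{-1}(B)$. Then
\[
|j|\le C|\nabla w|\quad\text{almost everywhere in }B,
\]
where $C$ depends only on $\|a\|_\infty$ and the constant in \eqref{eq:small}.
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(B;\C)$ with $\diam\supp\varphi\le\delta$, and put $q_n=\varphi(w_n-w)$. Then $\nabla q_n=\varphi\nabla w_n-\varphi\nabla w+o(1)$ in $L^2$. By the compactness hypothesis and (F2),
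\[
\div(\varphi a_n\nabla w_n)=\varphi\div(a_n\nabla w_n)+\nabla\varphi\cdot a_n\nabla w_n\longrightarrow\div(\varphi j)
\]
in $\dot H^{-1}(\R^3)$. We apply \eqref{eq:small} to $q_n$ and use $\|\varphi j\|\le\|a\|_\infty\liminf\|\varphi\nabla w_n\|$. This gives
\[
\|\varphi j\|^2\le C^2\bigl(\|\div(\varphi j)\|^2_{\dot H^{-1}(\R^3)}+\|\varphi\nabla w\|^2\bigr).
\]
Now replace $\varphi$ by $e^{it\theta\cdot x}\varphi$, with $\theta\in\R^3$ a unit vector. As $t\to\infty$, dominated convergence gives
\[
\|\div(e^{it\theta\cdot x}\varphi j)\|_{\dot H^{-1}(\R^3)}^2=\int_{\R^3}\Bigl|\frac{\xi+t\theta}{|\xi+t\theta|}\cdot\widehat{\varphi j}(\xi)\Bigr|^2d\xi\longrightarrow\|\varphi\,\theta\cdot j\|^2.
\]
Since $\varphi$ is arbitrary, $|j|^2\le C^2(|\theta\cdot j|^2+|\nabla w|^2)$ almost everywhere. Outside a single null set this holds for a countable dense set of $\theta$, and hence for all $\theta$. At each such point $x$, choose $\theta$ orthogonal to both $\re j(x)$ and $\im j(x)$, which is possible in $\R^3$.
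\end{proof}

\begin{lem}\label{lem:garding}
If $\Omega$ is uniformly Lipschitz and $a$ is elliptic at small scales, then
\[
\|q\|_{H^1}\le C\bigl(\|\div(a\nabla q)\|_{H^{-1}(\Omega)}+\|q\|\bigr),\qquad q\in H^1_0(\Omega).
\]
\end{lem}

\begin{proof}
Choose $\varphi\in C_c^\infty(\R^3)$ with $\diam\supp\varphi\le\delta$ whose translates $\varphi_y=\varphi(\cdot-y)$ along a lattice sum to $1$. Let $D$ be an open ball containing $\supp\varphi$. We claim that for each $\eta>0$ there is $C_\eta$, independent of $y$, such that
\begin{equation}\label{eq:ehrling}
\|\nabla(\varphi_yq)\|\le\eta\|\nabla q\|_{L^2(y+D)}+C_\eta\|(q,F,f)\|_{L^2(y+D)}
\end{equation}
whenever $q\in H^1_0(\Omega)$, $F,f\in L^2$ and $\div(a\nabla q)=\div F+f$ in $\Omega$.

Suppose not. After translating and normalising, we obtain points $x_n$ and triples $(q_n,F_n,f_n)$ on $\Omega_n$ such that $\|\nabla(\varphi q_n)\|=1$, $\nabla q_n$ is bounded in $L^2(D)$, and $(q_n,F_n,f_n)\to0$ in $L^2(D)$. By Lemma~\ref{lem:domains} we may assume that $\Omega_n\to\Omega_\infty$. By Lemma~\ref{lem:flux}, every weak limit point of $a_n\nabla q_n$ vanishes in $D\cap\Omega_\infty$, so $a_n\nabla q_n\wto0$ in $L^2(D)$. In $\Omega_n$ we have
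\[
\div(a_n\nabla(\varphi q_n))=\div(\varphi F_n+q_na_n\nabla\varphi)+\varphi f_n+\nabla\varphi\cdot(a_n\nabla q_n-F_n).
\]
The right-hand side tends to zero in $\dot H^{-1}(\R^3)$ by (F2). This contradicts \eqref{eq:small} and proves the claim.

Given $q$, choose $F$ and $f$ with $\|(F,f)\|=\|\div(a\nabla q)\|_{H^{-1}(\Omega)}$. Square \eqref{eq:ehrling} and sum over the lattice. The balls $y+D$ have bounded overlap, so the result follows on taking $\eta$ small.
\end{proof}

With these two lemmata, the method of Murat and Tartar can be applied to a doubled system.

\begin{prop}\label{prop:H}
Let $\Omega$ be uniformly Lipschitz, and let $a\in L^\infty(\Omega;\C^{3\times3})$ and $a^T$ be elliptic at small scales. If $\Omega_n\to\Omega_\infty\neq\emptyset$, then a subsequence of $(a_n)$ is $H$-convergent.
\end{prop}

\begin{proof}
By conjugation, the adjoint matrix $a^*$ is also elliptic at small scales. In this proof $H^{-1}$ is identified with the antidual of $H^1_0$.

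\emph{Step (1).} Define mutually adjoint operators $A^\pm\colon H^1_0(\Omega)^2\to H^{-1}(\Omega)^2$ by
\[
A^\pm(w,z)=\bigl(-\div(a^*\nabla z)\pm iw,\ -\div(a\nabla w)\pm iz\bigr).
\]
Since $\langle A^\pm(w,z),(w,z)\rangle=2\re\langle a\nabla w,\nabla z\rangle\pm i\|(w,z)\|^2$, we have
\[
\|(w,z)\|^2\le\|A^\pm(w,z)\|_{H^{-1}}\|(w,z)\|_{H^1}.
\]
Together with Lemma~\ref{lem:garding} for $a$ and $a^*$, this shows that $A^+$ and $A^-$ are both bounded below. Hence they are invertible.

\emph{Step (2).} Let $R_n^\pm\colon H^{-1}(\R^3)^2\to H^1(\R^3)^2$ act by restricting to $\Omega_n$, inverting the translate of $A^\pm$, and extending by zero. These operators are uniformly bounded, and $(R_n^+)^*=R_n^-$. By separability there is a subsequence along which, for every $g$ and both signs,
\[
(w_n,z_n):=R_n^\pm g\wto(w,z)=:R^\pm g,\qquad a_n\nabla w_n\wto j,\qquad a_n^*\nabla z_n\wto k,
\]
for some $j,k\in L^2$. By (F1), $R^\pm g\in H^1_0(\Omega_\infty)^2$. As $(R^+)^*=R^-$, it follows that $R^\pm g$ depends only on $g|_{\Omega_\infty}$. We may thus regard $R^\pm$ as mutually adjoint operators from $H^{-1}(\Omega_\infty)^2$ to $H^1_0(\Omega_\infty)^2$.

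On each ball $B\Subset\Omega_\infty$, the equations show that $\div(a_n\nabla w_n)$ and $\div(a_n^*\nabla z_n)$ converge in $H^{-1}(B)$. Lemma~\ref{lem:flux} gives $|j|\le C|\nabla w|$ and $|k|\le C|\nabla z|$ in $\Omega_\infty$. Since $g=(-\div k\pm iw,-\div j\pm iz)$ there,
\[
\|g\|_{H^{-1}(\Omega_\infty)}\le C\|R^\pm g\|_{H^1}.
\]
Thus $R^+$ and its adjoint are bounded below, and $R^+$ maps onto $H^1_0(\Omega_\infty)^2$.

\emph{Step (3).} Given $B\Subset\Omega_\infty$ and $\xi\in\C^3$, choose $g$ so that $R^+g=(w,0)$ with $w=\xi\cdot x$ on $B$. Define $a_\infty\xi=j$ on $B$. Lemma~\ref{lem:flux}, applied to linear combinations of the sequences $(w_n)$, shows that this is independent of the choices, consistent on overlapping balls, linear in $\xi$, and bounded by $C|\xi|$. So $a_\infty\in L^\infty(\Omega_\infty;\C^{3\times3})$, and the $w_n$ are correctors.

Using the second component and conjugating, we obtain in the same way a matrix field $\tilde a$ and correctors $\tilde w_n\wto\tilde\xi\cdot x$ with $a_n^T\nabla\tilde w_n\wto\tilde a\tilde\xi$. Apply (F3) to both sides of
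\[
a_n\nabla w_n\cdot\nabla\tilde w_n=\nabla w_n\cdot a_n^T\nabla\tilde w_n .
\]
The result is $a_\infty\xi\cdot\tilde\xi=\xi\cdot\tilde a\tilde\xi$, so that $\tilde a=a_\infty^T$.
\end{proof}

\section{Proof of the main result}

The kernel of $V_0$ contains $(0,\nabla q)$ for every $q\in C_c^\infty(\Omega)$, so $0$ always lies in $\sigma_{e,2}(V_\omega)$. From now on we fix $\omega\ne0$ and write $a=a_\omega$. Given points $x_n$, we put $V^{(n)}=V[\Omega_n,a_n,\omega\mu_n]$. For any operator $V=V[U,a,b]$, any real Lipschitz function $\chi$ and $u=(E,H)$,
\begin{equation}\label{eq:comm}
V(\chi u)-\chi Vu=(\nabla\chi\times H,\ \nabla\chi\times E).
\end{equation}

We first show that concentrating singular sequences of the scalar problem give singular sequences of the Maxwell system.

\begin{lem}\label{lem:lift}
Let $q_n\in H^1_0(\Omega)$ satisfy $\|\nabla q_n\|=1$, $\div(a\nabla q_n)\to0$ in $\dot H^{-1}(\Omega)$, and $\supp q_n\subseteq B(y_n,\rho_n)$ with $\rho_n\to0$. Suppose either that $\Omega$ is uniformly Lipschitz, or that $\Omega$ is Lipschitz and $(y_n)$ is constant. Then $V_\omega$ has a singular sequence.
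\end{lem}

\begin{proof}
By the Riesz theorem there is a bounded sequence $e_n\in\cH_0(\curl,\Omega)$ with $\curl\curl e_n+e_n=a\nabla q_n$. In both cases \eqref{eq:chart} holds at $y_n$ with $r$ and $L$ independent of $n$. Let $\chi\in C_c^\infty(B(0,r/2))$ equal $1$ near $0$. By Lemma~\ref{lem:dec}, $\chi(\cdot-y_n)e_n=\nabla p_n+\Phi_n$, with $p_n$ bounded in $H^1_0(\Omega)$ and $\Phi_n$ bounded in $L^6$. For large $n$,
\[
\|e_n\|^2_{\cH(\curl,\Omega)}=\langle a\nabla q_n,\nabla p_n+\Phi_n\rangle\le C\|\div(a\nabla q_n)\|_{\dot H^{-1}(\Omega)}+C\rho_n\|\Phi_n\|_{L^6},
\]
which tends to zero. Hence $u_n=(\nabla q_n,-i\curl e_n)\in\cH(\Omega)$ satisfies $\|u_n\|\to1$, $u_n\wto0$ and $V_\omega u_n=(ie_n,-\omega\mu\curl e_n)\to0$.
\end{proof}

The next lemma says that this is the only way in which local compactness can be lost. For coercive coefficients on a fixed bounded domain, compare the compactness criterion in \cite{Waurick}.

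\begin{lem}\label{lem:strong}
Suppose either that $\Omega$ is uniformly Lipschitz and $\Omega_n\to\Omega_\infty$, or that $\Omega$ is Lipschitz, $x_n=0$ and $\Omega_\infty=\Omega$. Assume that each $y\in\R^3$ is the centre of a ball $B$ such that
\begin{equation}\label{eq:local}
\|\nabla q\|\le C_B\|\div(a_n\nabla q)\|_{\dot H^{-1}(\Omega_n)}
\end{equation}
for all $n$ and all $q\in H^1_0(\Omega_n)$ supported in $B$. Let $u_n\in\cH(\Omega_n)$. If $u_n\wto0$ and $V^{(n)}u_n\to0$ in $\Lloc$, then $u_n\to0$ in $\Lloc$.
\end{lem}

\begin{proof}
Write $u_n=(E_n,H_n)$ and $V^{(n)}u_n=(f_n,g_n)$. The fields $\curl E_n$ and $\curl H_n$ are bounded in $\Lloc$. They tend to zero in $\mathcal D'(\Omega_\infty)$, and hence weakly in $\Lloc$. Fix $y$, and shrink $B=B(y,r)$ so that all $\Omega_n$ satisfy \eqref{eq:chart} with the same $L$. Let $\chi\in C_c^\infty(B(y,r/2))$ be real. It suffices to prove that $\chi u_n\to0$ along a subsequence.

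By Lemma~\ref{lem:dec}, $\chi E_n=\nabla p_n+\Phi_n$. Along a subsequence, $p_n\wto p$ in $H^1(\R^3)$ and $\Phi_n$ converges in $L^2$. The limit of $\Phi_n$ is $-\nabla p$, because $\chi E_n\wto0$. By (F1), $p$ is a limit in $H^1$ of functions in $C_c^\infty(\Omega_\infty\cap B)$. Hence there are $\tilde p_n\in C_c^\infty(\Omega_n\cap B)$ with $\tilde p_n\to p$ in $H^1$. With $q_n=p_n-\tilde p_n$ we obtain
\begin{equation}\label{eq:grad}
\|\chi E_n-\nabla q_n\|\to0 .
\end{equation}
Since $ia_nE_n=f_n-\curl H_n$, we have
\[
i\div(\chi a_nE_n)=\div(\chi f_n)-\nabla\chi\cdot\curl H_n\quad\text{in }\Omega_n,
\]
and the right-hand side tends to zero in $\dot H^{-1}(\R^3)$ by (F2). By \eqref{eq:grad} and \eqref{eq:local} it follows that $\nabla q_n\to0$, and so $\chi E_n\to0$. Finally,
\begin{align*}
i\omega\langle\mu_n\chi H_n,\chi H_n\rangle&=\langle\curl E_n-g_n,\chi^2H_n\rangle\\
&=\langle\chi E_n,\chi\curl H_n+2\nabla\chi\times H_n\rangle-\langle g_n,\chi^2H_n\rangle\longrightarrow0 .
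\end{align*}
As $\omega\neq0$, \eqref{eq:ell} gives $\chi H_n\to0$.
\end{proof}

These two lemmata provide a substitute for Glazman's decomposition principle.

\begin{prop}\label{prop:glazman}
Let $\Omega$ be any Lipschitz open set, assume \eqref{eq:ell}, and let $\omega\ne0$. Then $V_\omega$ has a singular sequence if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $\div(a_\omega\nabla\,\cdot\,)$ has a singular sequence whose supports shrink to a point;
\item[(ii)] there are $u_n\in\cH(\Omega)$, vanishing in $B(0,n)$, with $\|u_n\|=1$ and $V_\omega u_n\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (i) is sufficient by Lemma~\ref{lem:lift}, and the sequence in (ii) is singular. Conversely, let $(u_n)$ be singular and suppose that (i) fails. Then \eqref{eq:local} holds with $x_n=0$ in some ball around each point, so $u_n\to0$ in $\Lloc$ by Lemma~\ref{lem:strong}. Let $\chi_k\in C_c^\infty(\R^3)$ equal $1$ on $B(0,k)$. For fixed $k$ we have $\|(1-\chi_k)u_n\|\to1$, and $V_\omega((1-\chi_k)u_n)\to0$ by \eqref{eq:comm}. A diagonal choice gives (ii).
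\end{proof}

The sequence in (ii) may spread out, so that all its translates tend to zero locally. The following lemma selects points around which it can be renormalised.

\begin{lem}\label{lem:select}
Let $u_n,f_n\in L^2(\R^3;\C^6)$ with $\|u_n\|=1$ and $\|f_n\|\to0$. Then there are $\kappa_n\to0$ and $x_n\in\R^3$ such that, for large $n$, $m_n:=\|u_n\|_{L^2(B(x_n,1))}>0$ and, for all $y\in\R^3$,
\[
\|u_n\|^2_{L^2(B(x_n+y,1))}\le e^{\kappa_n|y|}m_n^2,\qquad
\|f_n\|^2_{L^2(B(x_n+y,1))}\le\kappa_ne^{\kappa_n|y|}m_n^2 .
\]
\end{lem}

\begin{proof}
Choose $\kappa_n\in(0,1]$ with $\kappa_n\to0$ and $\kappa_n^{-4}\|f_n\|^2\to0$. For $v\in L^2$ put
\[
M_nv(z)=\max_{x\in\R^3}e^{-\kappa_n|x-z|}\|v\|^2_{L^2(B(x,1))}.
\]
Then
\[
\|v\|^2_{L^2(B(z,1))}\le M_nv(z)\le e\int_{\R^3} e^{-\kappa_n|x-z|}|v(x)|^2\,dx .
\]
Hence $\int M_nu_n\ge4\pi/3$, while $\int M_nf_n\le C\kappa_n^{-3}\|f_n\|^2=o(\kappa_n)$. For large $n$ there is therefore a point $z_n$ with $M_nf_n(z_n)<\kappa_nM_nu_n(z_n)$. Let $x_n$ attain the maximum defining $M_nu_n(z_n)$. Both inequalities now follow from $|x_n+y-z_n|\le|x_n-z_n|+|y|$.
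\end{proof}

\begin{lem}\label{lem:limit}
Let $V=V[\Omega_\infty,a_\infty,\omega\mu_\infty]\in\Lim(\omega)$ arise from the sequence $(x_n)$. Suppose that $u_n\in\cH(\Omega_n)$, and that $u_n\wto u$ and $V^{(n)}u_n\to f$ in $\Lloc$. Then $Vu=f$ in $\Omega_\infty$, and $\chi u\in\cH(\Omega_\infty)$ for all $\chi\in C_c^\infty(\R^3)$.
\end{lem}

\begin{proof}
Write $u_n=(E_n,H_n)$ and $u=(E,H)$. Let $B\Subset\Omega_\infty$ be a ball, and let $J$ be a weak limit point of $a_nE_n$ in $L^2(B)$. By the equations, $\curl E_n$ is bounded in $L^2(B)$ and $\div(a_nE_n)$ converges in $H^{-1}(B)$. Let $w_n\wto\xi\cdot x$ be correctors for $a_n^T$. Applying (F3) to both sides of $a_nE_n\cdot\nabla w_n=E_n\cdot a_n^T\nabla w_n$ gives $J\cdot\xi=E\cdot a_\infty^T\xi$. Thus $a_nE_n\wto a_\infty E$ in $L^2(B)$. In the same way $\mu_nH_n\wto\mu_\infty H$, and so $Vu=f$.

In particular $\chi H\in\cH(\curl,\Omega_\infty)$. The fields $\chi E_n$ are bounded in $\cH(\curl,\R^3)$, so $\chi E\in\cH_0(\curl,\Omega_\infty)$ by (F1).
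\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega\ne0$. If $\omega\in\smic$, Lemma~\ref{lem:lift} gives a singular sequence for $V_\omega$ or $V_\omega^T$, so $\omega\in\sess(V_\omega)$. Suppose now that $\omega\notin\smic$. We must prove that the following are equivalent:
\begin{enumerate}
\item[(a)] $V_\omega$ is not Fredholm;
\item[(b)] some $V\in\Lim(\omega)$, or its transpose, has a non-zero bounded solution;
\item[(c)] some $V\in\Lim(\omega)$ is not invertible.
\end{enumerate}
By Definition~\ref{def:H}, the limit operators of $V_\omega^T$ are the transposes of those of $V_\omega$.

(a)$\Rightarrow$(b). Transposing the coefficients if necessary, we may assume that $V_\omega$ has a singular sequence. Since $\omega\notin\smic$, Proposition~\ref{prop:glazman} provides a sequence $(u_n)$ as in (ii). Apply Lemma~\ref{lem:select} with $f_n=V_\omega u_n$. As $m_n>0$, we have $|x_n|\to\infty$. The fields $v_n=u_n(\cdot+x_n)/m_n\in\cH(\Omega_n)$ satisfy
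\[
\|v_n\|_{L^2(B(0,1))}=1,\qquad\|v_n\|^2_{L^2(B(y,1))}\le e^{\kappa_n|y|},\qquad V^{(n)}v_n\to0\ \text{ in }\Lloc.
\]
Along a subsequence, $\Omega_n\to\Omega_\infty$ and $v_n\wto v$ in $\Lloc$, with $\|v\|_{L^2(B(y,1))}\le1$ for all $y$. By \eqref{eq:small}, the estimate \eqref{eq:local} holds in every ball of diameter $\delta$. If $v$ were zero, Lemma~\ref{lem:strong} would contradict the normalisation of $v_n$. So $v\ne0$, and in particular $\Omega_\infty\ne\emptyset$.

Proposition~\ref{prop:H} applies to $a$, and also to the coercive coefficient $\mu$. A further subsequence therefore defines some $V\in\Lim(\omega)$. By Lemma~\ref{lem:limit}, $v$ is a bounded solution for $V$.

(b)$\Rightarrow$(c). Let $v\ne0$ be a bounded solution for $V$. For $\kappa>0$ the field $v_\kappa=e^{-\kappa|x|}v$ lies in $\cH(\Omega_\infty)$, and $\|Vv_\kappa\|\le\kappa\|v_\kappa\|$ by \eqref{eq:comm}. So $V$ is not invertible. The same argument applies to $V^T$, which is invertible exactly when $V$ is.

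(c)$\Rightarrow$(a). Suppose that $V_\omega$ is Fredholm, and let $V\in\Lim(\omega)$ arise from $(x_n)$. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the range of $V_\omega$; it has finite rank. Given $f\in L^2(\Omega_\infty;\C^3)^2$, put $f_n=f(\cdot-x_n)|_\Omega$. Then $f_n\wto0$, so $\Pi f_n\to0$. Since the range of $V_\omega$ is closed, there are $u_n\in\cH(\Omega)$ with
\[
V_\omega u_n=f_n-\Pi f_n,\qquad\|u_n\|\le C\|f\|.
\]
The translates $v_n=u_n(\cdot+x_n)$ satisfy $V^{(n)}v_n\to f$ in $L^2(\R^3)$, and a subsequence has a weak limit $v\in L^2$. By Lemma~\ref{lem:limit}, $Vv=f$ and $\chi v\in\cH(\Omega_\infty)$ for every cutoff $\chi$. Both curls are square integrable by the equation, so $v\in\cH(\Omega_\infty)$. Hence $V$ is surjective. As $V_\omega^T$ is also Fredholm, $V^T$ is surjective too, and therefore $V$ is injective.
\end{proof}

It remains to treat asymptotically constant coefficients on general Lipschitz domains.

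\begin{proof}[Proof of Theorem~\ref{thm:const}]
By Remark~\ref{rem:transpose}, the identity for $\sess$ follows from the one for $\sigma_{e,2}$, applied to the coefficients and to their transposes. Both sides contain $0$, so let $\omega\ne0$ and put $a_0=\omega\eps_0+i\sigma_0$. Condition (ii) of Proposition~\ref{prop:glazman} holds for $V_\omega$ if and only if it holds for $V^0_\omega$.

Suppose first that $\theta\cdot a_0\theta=0$ for some real unit vector $\theta$. Then $\Omega$ is unbounded. For $\varphi\in C_c^\infty(\Omega)$, the fields
\[
u_t=\frac1t\Bigl(-i\nabla(\varphi e^{it\theta\cdot x}),\ \varphi e^{it\theta\cdot x}\,\theta\times a_0\theta\Bigr)
\]
satisfy $\|u_t\|\to\|\varphi\|$ and $\|V_\omega^0u_t\|=O(1/t)$ as $t\to\infty$, because $\theta\times(\theta\times a_0\theta)=-a_0\theta$. The support of $\varphi$ may be taken arbitrarily far from the origin. So (ii) holds, and $\omega$ belongs to both sides of the identity.

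Now suppose that $\theta\cdot a_0\theta$ does not vanish on the unit sphere. Then $\re(z\,\theta\cdot a_0\theta)\ge c>0$ there for some $z\in\{\pm1,\pm i\}$. This follows from \eqref{eq:ell} if $\re\omega\ne0$, and from connectedness of the sphere otherwise. By Plancherel's theorem,
\begin{equation}\label{eq:coercive}
\re\bigl(z\langle a_0\nabla q,\nabla q\rangle\bigr)\ge c\|\nabla q\|^2,\qquad q\in\dot H^1_0(\Omega).
\end{equation}
So (i) fails for $a_0$, and $\omega\in\sigma_{e,2}(V^0_\omega)$ if and only if (ii) holds. By Proposition~\ref{prop:glazman}, it is enough to show that (i) holds for $a$ whenever $\div(a\nabla\,\cdot\,)$ has a singular sequence $(q_n)$.

For such a sequence, $q_n\to0$ in $\Lloc$. For $\chi\in C_c^\infty(\R^3)$, multiplication by $\chi$ is bounded on $\dot H^1_0(\Omega)$, and so by (F2)
\[
\div(a\nabla(\chi q_n))=\chi\div(a\nabla q_n)+\nabla\chi\cdot a\nabla q_n+\div(q_na\nabla\chi)\longrightarrow0
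\]
in $\dot H^{-1}(\Omega)$. If (i) fails, it follows that $\nabla(\chi q_n)\to0$ when $\chi$ is supported in a sufficiently small ball around any given point. By a partition of unity, this then holds for every $\chi\in C_c^\infty(\R^3)$. Take $\chi=1$ on a ball outside which $|a-a_0|\le c/2$. Since $\div(a\nabla((1-\chi)q_n))\to0$, \eqref{eq:coercive} gives $\nabla((1-\chi)q_n)\to0$. This contradicts $\|\nabla q_n\|=1$.
\end{proof}

\appendix
\section{Computations for the layered media}\label{app}

\begin{proof}[Verification of Example~\ref{ex:shells}]
Outside $-i[0,2]$ a multiple of $a_\omega$ is coercive, so $\smic\subseteq-i[0,2]$. Let $\omega\notin\{0,-i,-2i\}$, and let $|x_n|\to\infty$ with $x_n/|x_n|\to\theta$. Put $\rho_n(x)=|x+x_n|-|x_n|$. Then $\rho_n\to\theta\cdot x$ locally uniformly, together with all derivatives. We have $a_n=A_n(\rho_n)$, where $A_n$ oscillates more and more rapidly between $\omega$ and $\omega+2i$, in asymptotically equal proportions. Thus, locally in the weak-$*$ sense, $A_n$ and $a_n$ tend to $a_\perp$ and $1/A_n$ tends to $1/a_\parallel$, where
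\[
a_\perp=\omega+i,\qquad a_\parallel=\frac{\omega(\omega+2i)}{\omega+i}.
\]
As for a flat laminate, the $H$-limit acts as $a_\parallel$ on $\theta$ and as $a_\perp$ on $\theta^\perp$. To see this, take as correctors for $\theta$ and for $\tau\perp\theta$ the functions
\[
w_n=a_\parallel\int_0^{\rho_n}\frac{ds}{A_n(s)},\qquad
\tilde w_n=|x_n|\,\tau\cdot\Bigl(\frac{x+x_n}{|x+x_n|}-\frac{x_n}{|x_n|}\Bigr).
\]
The flux $a_n\nabla w_n=a_\parallel\nabla\rho_n$ converges locally uniformly to $a_\parallel\theta$. The gradient $\nabla\tilde w_n$ converges locally uniformly to $\tau$ and is tangent to the level sets of $\rho_n$. Hence $\div(a_n\nabla\tilde w_n)=a_n\Delta\tilde w_n$, which is locally bounded.

Put $\alpha=\omega a_\perp$ and $\beta=\omega a_\parallel$. The limit system reduces to $\curl\curl E=\omega a_\infty E$. In coordinates with $\theta=(1,0,0)$, its symbol has determinant
\[
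(|\xi|^2-\alpha)\bigl(\alpha\beta-\beta\xi_1^2-\alpha(\xi_2^2+\xi_3^2)\bigr).
\]
By the Fourier transform, a non-zero bounded solution exists exactly when this vanishes for some $\xi\in\R^3$, that is, when
\begin{equation}\label{eq:cone}
\frac s\alpha+\frac t\beta=1\quad\text{for some }s,t\ge0 .
\end{equation}
For imaginary $\omega$, both $\alpha$ and $\beta$ are real, and one of them is positive exactly when $\omega\in-i(0,2)$. For $\omega=x+iy$ with $x>0$ we have
\[
\im\alpha=x(2y+1),\qquad\im\beta=x\bigl(2y+1-|\omega+i|^{-2}\bigr).
\]
Condition \eqref{eq:cone} requires $\im\beta\le0\le\im\alpha$. Conversely, suppose that both inequalities are strict. Then $y>-\frac12$, so $\beta/\alpha=1+(\omega+i)^{-2}$ has negative imaginary part. Hence $0<\arg\alpha-\arg\beta<\pi$, and \eqref{eq:cone} holds. The case $x<0$ is symmetric. The stated formula follows from Theorem~\ref{thm:main} and the fact that $\sess(V_\omega)$ is closed.
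\end{proof}

\begin{proof}[Verification of Example~\ref{ex:layers}]
At $\omega=-i$ we have $a_\omega=ic$, where $c=2$ in the layers and $c=-1$ elsewhere. Let $c_0$ be the corresponding coefficient with the single layer $|x_1|<\ell$. Put
\[
g(s)=\begin{cases}\cosh(\sqrt2\,s),&|s|\le\ell,\\ \cosh(\sqrt2\,\ell)\,e^{-\sqrt2(|s|-\ell)},&|s|>\ell.\end{cases}
\]
By the choice of $\ell$, the function $q=g(x_1)\sin x_2\sin x_3\in H^1_0(\Omega)$ satisfies $\div(c_0\nabla q)=0$. Its normalised translates by $2^k$ in $x_1$ form a singular sequence for $\div(c\nabla\,\cdot\,)$.

Next we show that $-i\notin\smic$, by the reflection argument of \cite{BCC}. A function $q\in H^1_0(\Omega)$ with small support meets at most one interface, and \eqref{eq:small} is clear if it meets none. Otherwise let $S$ be the reflection in that interface. Put $v=q$ on the side where $c=2$, and $v=2q\circ S-q$ on the other side. Let $N_+$ and $N_-$ be the norms of $\nabla q$ on these two sides. Then $v\in H^1_0(\Omega)$, $\|\nabla v\|\le3\|\nabla q\|$ and
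\[
\re\langle c\nabla q,\nabla v\rangle\ge2N_+^2+N_-^2-2N_+N_-\ge\tfrac13\|\nabla q\|^2,
\]
which proves \eqref{eq:small}.

Up to translation there are two limit operators. The first has $\sigma=0$; it is invertible because that problem is self-adjoint and $\omega$ is not real. The second is
\[
W_t(E,H)=(\curl H-c_0E,\ \curl E-tH).
\]
By Theorem~\ref{thm:main} applied to the single layer, $W_t$ is Fredholm for $t>0$. It is therefore Fredholm for $t$ in a connected complex neighbourhood of $(0,\infty)$. If $W_t(E,H)=0$, then $\|\curl E\|^2=t\int_\Omega c_0|E|^2$. For non-real $t$ this forces $\curl E=0$, and then $H=0$ and $E=0$. Since $W_t^T=W_t$, the operator is invertible at the non-real points of the neighbourhood. By the analytic Fredholm theorem it is invertible for all $t>0$ outside a discrete set. For those $t$, Theorem~\ref{thm:main} gives $-i\notin\sess(V_\omega)$.
\end{proof}

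\end{document}
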